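\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dc}{dc}
\newcommand{\del}{\backslash}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{\bf Circumference and Double Covers\\ of Connected Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neumann-Lara, Rivera-Campo and Urrutia [\emph{Discrete Math.}, 1999] proved that a 2-connected graph with circumference $c$ has $c$ bonds that cover every edge at least twice. Oxley [\emph{Surveys in Combinatorics}, 2001] conjectured that the same is true of every connected matroid, with cocircuits in place of bonds. McGuinness [\emph{European J.\ Combin.}, 2010] verified this for regular matroids. We prove the conjecture for all matroids, and also in a weighted form. The bound is attained by circuits and by projective geometries. The proof uses only elementary matroid theory. It gives a new proof of the theorem of Lemos and Oxley that a connected matroid with circumference $c$ and cocircumference $c^*$ has at most $\frac12cc^*$ elements.
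\end{abstract}

\section{Introduction}

Wu~\cite{wu} proved that a loopless 2-connected graph has at most $\frac12cc^*$ edges, where $c$ is the length of a longest cycle and $c^*$ is the size of a largest bond. Neumann-Lara, Rivera-Campo and Urrutia~\cite{nru} strengthened this by showing that the graph has a family of $c$ bonds covering every edge at least twice. Lemos and Oxley~\cite{lo} extended Wu's inequality to all connected matroids, and they have recently shortened their proof~\cite{lo26}. Oxley~\cite{interplay} conjectured that the covering theorem also extends to all connected matroids; see also~\cite{lo} and \cite[Conjecture~1.1]{mcg-bonds}. Our main result confirms this conjecture.

\begin{theorem}
\label{thm:main}
Every connected matroid with at least two elements and circumference $c$ has a family of at most $c$ cocircuits such that every element belongs to at least two of them.
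\end{theorem}

The conjecture is often stated in the equivalent dual form, that $c^*$ circuits suffice to cover every element twice. McGuinness proved Theorem~\ref{thm:main} for cographic matroids~\cite{mcg-circuits} and then for regular matroids~\cite{mcg-frac}. In the latter paper he also obtained a fractional version. For arbitrary matroids, Lemos and Oxley~\cite{lo} showed that $c-1$ cocircuits suffice to cover every element once. Taking each of these twice gives the bound $2c-2$, which to our knowledge is the best general bound in the literature.

Theorem~\ref{thm:main} is best possible for every $c\geq2$, since a $c$-element circuit has only 2-element cocircuits. It is also tight for finite projective geometries. Such a geometry of rank $r\geq2$ has circumference $r+1$, and any $r-1$ of its hyperplanes have a common point, so $r$ cocircuits cannot cover it twice. Connectivity cannot be dropped: the direct sum of $n$ two-element circuits has circumference 2 and needs $2n$ cocircuits.

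Our second result allows different elements to be covered different numbers of times.

\begin{theorem}
\label{thm:weighted}
Let $M$ be a connected matroid with at least two elements, let $w$ assign a non-negative integer weight to each element, and let $k$ be an integer. Suppose that every circuit has weight at most $k$ and every element has weight at most $k/2$. Then $M$ has a family of at most $k$ cocircuits such that every element $x$ belongs to at least $2w(x)$ of them.
\end{theorem}

When $M$ is a circuit, both hypotheses on $w$ are necessary for the conclusion.

For graphs, there is always a bond meeting every longest cycle (see~\cite{mcg-bonds}), which makes an induction on the circumference possible. For matroids this fails: every hyperplane of the binary affine geometry $AG(3,2)$ is a largest circuit. When no suitable cocircuit is available, we instead cover a connected flat containing a large circuit, and then extend the members of that cover so that they also cover the rest of the matroid. To make the extension possible, the induction keeps track of certain dependent subfamilies of the cover, which we call pencil trees.

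Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:weighted} deduces Theorem~\ref{thm:weighted}. Section~\ref{sec:minors} restates the main result as an excluded-minor theorem, and records some consequences and a question.

\section{Definitions}

All matroids are finite, and undefined terms follow Oxley~\cite{oxley}. We write $X+y$ for $X\cup\{y\}$ and $X-y$ for $X\setminus\{y\}$. The weight of a set is the sum of the weights of its elements. Families may have repeated members, which are counted with multiplicity.

Let $M$ be a matroid with rank function $r$ and closure operator $\cl$. Its \emph{circumference} $c(M)$ is the size of a largest circuit, and $c^*(M):=c(M^*)$. The \emph{codimension} of a flat $G$ is $r(M)-r(G)$. Flats of codimension 1 and 2 are \emph{hyperplanes} and \emph{colines}. Cocircuits are the complements of hyperplanes, and we mostly work with hyperplanes. A flat \emph{avoids} the elements that it does not contain. A family of hyperplanes \emph{double covers} a set $X$ if every element of $X$ is avoided by at least two members of the family.

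Disjoint sets $X$ and $Y$ are \emph{skew} if $r(X\cup Y)=r(X)+r(Y)$. Equivalently, no circuit contained in $X\cup Y$ meets both $X$ and $Y$. A \emph{separator} is a set that is skew to its complement, and $M$ is \emph{connected} if it has no non-empty proper separator. A non-empty set $X$ is \emph{connected} if $M|X$ is connected. A connected matroid with at least two elements has no loops and no coloops.

We use the following standard facts, all of which can be found in~\cite{oxley}. The second is due to Tutte~\cite{tutte}.
\begin{itemize}
\item[(P1)] A circuit and a cocircuit never have exactly one common element.
\item[(P2)] If $M$ is connected and $x\in E(M)$, then $M\del x$ or $M/x$ is connected. Hence every subset of $E(M)$ is the ground set of a connected minor.
\item[(P3)] Every minor $N$ of $M$ can be written as $M/I\del Z$ with $I$ independent and $Z$ coindependent. For a flat $G$ of $N$, the flat $\cl_M(G\cup I)$ has the same codimension in $M$ as $G$ has in $N$, and it meets $E(N)$ in $G$. We call it the \emph{lift} of $G$.
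\item[(P4)] If $C'$ is a circuit of $M/I\del Z$, then $M$ has a circuit $C$ with $C'\subseteq C\subseteq C'\cup I$.
\item[(P5)] If $X$ and $Y$ are skew and $Y'\subseteq Y$, then $\cl(X\cup Y')\cap Y\subseteq\cl(Y')$.
\end{itemize}

A \emph{pencil tree} of $M$ is a tree with at least one edge, whose edges are labelled by hyperplanes of $M$, such that:
\begin{itemize}
\item every vertex has degree 1 or 3, and
\item at each vertex of degree 3, the three labels are distinct and contain a common coline, called the \emph{axis} of that vertex.
\end{itemize}
Each leaf inherits the label of its edge, and these labels form the \emph{leaf family} of the tree. Thus the leaf family of a one-edge tree consists of two copies of one hyperplane. The condition at a vertex of degree 3 is the one that underlies the linear subclasses of Tutte~\cite{homotopy} and Crapo~\cite{crapo}.

For an element $e$, a flat $G$ is \emph{$e$-stable} if $\cl(G-e)=G$. In particular, every flat avoiding $e$ is $e$-stable. An \emph{$e$-tree} is a pencil tree in which all labels and axes are $e$-stable and some label avoids $e$. A family of hyperplanes \emph{contains $g$ $e$-trees} if it has at least $g$ disjoint subfamilies, each of which is the leaf family of an $e$-tree. By (P3), lifting the labels of an $e$-tree of a minor of $M$ gives an $e$-tree of $M$.

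\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{lemma}
\label{lem:leaves}
If some label of a pencil tree avoids an element $y$, then at least two members of its leaf family avoid $y$.
\end{lemma}

\begin{proof}
Two distinct hyperplanes containing a coline meet exactly in that coline. So at a vertex of degree 3, if two labels contain $y$ then so does the third. The edges whose labels avoid $y$ form a non-empty forest, which has at least two vertices of degree 1. By the previous observation, these vertices are leaves of the pencil tree.
\end{proof}

The next lemma is due to Lehman~\cite{lehman}. We include the short proof.

\begin{lemma}
\label{lem:lehman}
Let $Y$ be a circuit of a connected matroid, and let $t$ be an element not in $Y$. Then $Y$ is contained in the union of two circuits that both contain $t$.
\end{lemma}

\begin{proof}
Among the circuits that contain $t$ and meet $Y$, choose $C_1$ with $C_1\setminus Y$ minimal. Every circuit $C$ with $t\in C\subseteq C_1\cup Y$ meets $Y$, since it is not a proper subset of $C_1$. Hence every such circuit contains $C_1\setminus Y$.

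Choose $y\in C_1\cap Y$. Strong circuit elimination gives a circuit $C_2$ with $t\in C_2\subseteq(C_1\cup Y)-y$. Since $C_1\neq C_2$, there is a circuit $C_3\subseteq(C_1\cup C_2)-t$. Suppose that $C_3$ has an element $z\in C_1\setminus Y$. Then strong elimination applied to $C_1$ and $C_3$ gives a circuit $C$ with $t\in C\subseteq(C_1\cup Y)-z$, a contradiction. Thus $C_3\subseteq Y$, and so $Y=C_3\subseteq C_1\cup C_2$.
\end{proof}

The next three lemmas have the following setting. Let $M$ be a connected matroid of rank at least 2 with ground set $E$, and let $e\in E$. Let $B$ be maximal among the connected flats that avoid $e$. (Such flats exist, since every flat of rank 1 is connected.) Put $F:=E\setminus B$. An \emph{arc} is a minimal subset of $F$ that is not skew to $B$. This is the analogue, for a flat, of the arcs of a circuit used in~\cite{lo}.

\begin{lemma}
\label{lem:arcs}
\begin{itemize}
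\item[\rm(a)] If $W\subseteq F$ is not skew to $B$, then $e\in\cl(B\cup W)$.
\item[\rm(b)] Every arc is independent in $M$ and is a circuit of $M/B$.
\item[\rm(c)] If $H$ is a hyperplane that contains $B$ and avoids $e$, then $H\setminus B$ is skew to $B$, and every arc has at least two elements outside $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Some circuit $C\subseteq B\cup W$ meets both $B$ and $W$. Then $B\cup C$ is connected. Since $M$ has no loops, $\cl(B\cup C)$ is also connected. By the maximality of $B$, this flat contains $e$.

(b) Let $A$ be an arc. A basis of $A$ is not skew to $B$, so $A$ is independent by minimality. Thus $r_{M/B}(A)<r(A)=|A|$. Every proper subset of $A$ is independent and skew to $B$, and is therefore independent in $M/B$.

(c) By (a), the set $H\setminus B$ is skew to $B$, and so it contains no arc. Since $E\setminus H$ is a cocircuit of $M/B$, the result follows from (b) and (P1).
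\end{proof}

We now cover $F$ by layers, and charge all the layers to a single arc. The layers are found by repeatedly removing a cocircuit through $e$, using (P2) to maintain connectivity. This is in the spirit of Ding's proof~\cite[Theorem~4.3.13]{oxley} of the single-cover theorem of Lemos and Oxley. The additional point here is that the arc pays twice for each layer, except for layers of a special form.

\begin{lemma}
\label{lem:layers}
Let $u$ assign a positive integer weight to each element of $F$. Then there are an arc $A$ and triples $(H_i,X_i,d_i)$ for $1\leq i\leq n$, where $H_i$ is a hyperplane containing $B$ and avoiding $e$, $X_i\subseteq E\setminus H_i$, and $d_i\in\{1,2\}$, such that:
\begin{itemize}
\item[\rm(a)] each $y\in F$ belongs to $X_i$ for exactly $u(y)$ values of $i$;
\item[\rm(b)] $d_1=2$ and $d_1+\dots+d_n\leq u(A)$;
\item[\rm(c)] if $d_i=1$, then there is an element $x_i\notin H_i\cup X_i$ such that $A-x_i\subseteq\cl((H_i\setminus B)+y)$ for every $y\in X_i$.
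\end{itemize}
\end{lemma}

\begin{proof}
A \emph{state} is a pair $(I,S)$ of disjoint subsets of $F$ such that $S\neq\emptyset$, $e\notin\cl(B\cup I)$, and the minor
$$M':=(M/I)|(B\cup S)$$
is connected. We do not require that $e\in S$. The pair $(\emptyset,F)$ is a state.

Consider any state, and let $r'$ and $\cl'$ be the rank function and closure operator of $M'$. By Lemma~\ref{lem:arcs}(a), $I$ is skew to $B$, so $M'|B=M|B$. Since $B$ is not a separator of $M'$, the set $I\cup S$ is not skew to $B$ in $M$. Hence
\begin{equation}
\label{eq:state}
I\cup S\text{ contains an arc, and }e\in\cl(B\cup I\cup S).
\end{equation}
Moreover $|S|\geq2$. Indeed, if $S=\{y\}$, then $y\in\cl(B\cup I)$ because $M'$ has no coloops, and then \eqref{eq:state} gives $e\in\cl(B\cup I)$.

Call $y\in S$ \emph{stuck} if neither $(I,S-y)$ nor $(I+y,S-y)$ is a state.

\medskip\noindent
\emph{Claim 1. If $y$ is stuck, then $\cl(B\cup I+y)=\cl(B\cup I+e)$, and $B$ is a separator of $M'\del y$. Consequently, $(I\cup S)-y$ is skew to $B$ in $M$.}

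\smallskip
Since $(I,S-y)$ is not a state, $M'\del y$ is disconnected. By (P2), $M'/y$ is connected. Since $(I+y,S-y)$ is not a state, it follows that $e\in\cl(B\cup I+y)$. The exchange property now gives the first assertion.

Let $K$ be the component of $M'\del y$ that contains $B$, and suppose that $K\neq B$. Then $(I,K\setminus B)$ is a state, so $e\in\cl(I\cup K)$ by \eqref{eq:state}. By the first assertion, $y\in\cl'(K)$. Thus $K+y$ is a non-empty proper separator of $M'$, a contradiction. So $K=B$. The last assertion follows because $I$ is skew to $B$.

\medskip\noindent
\emph{Claim 2. If distinct elements $x$ and $y$ are stuck, then $S=\{x,y\}$.}

\smallskip
Let $R:=S\setminus\{x,y\}$. By Claim~1, both $R+x$ and $R+y$ are skew to $B$ in $M'$, and $\cl'(B+x)=\cl'(B+y)$ has rank $r'(B)+1$. Suppose that $y\in\cl'(B\cup R)$. Then also $x\in\cl'(B\cup R)$, and (P5) gives $x,y\in\cl'(R)$. Hence $S$ is skew to $B$ in $M'$, a contradiction. Therefore
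$$r'(B\cup S)=r'(B\cup R)+1=r'(B)+1+r'(R)=r'(B+x+y)+r'(R).$$
So $R$ is a separator of $M'$, and $R=\emptyset$. This proves Claim~2.

\medskip
Start with the state $(\emptyset,F)$ and the weight function $w:=u$. Throughout, $w$ will vanish on $F\setminus S$. While $w$ is not identically zero, do the following.

If some $y\in S$ has weight zero and is not stuck, then pass to a state $(I,S-y)$ or $(I+y,S-y)$.

Otherwise, create the next triple $(H,X,d)$ as follows. Some element of $S$ has positive weight, so by Claim~2 at most one element of $S$ has weight zero. Put $d:=1$ if there is such an element, and $d:=2$ if there is not. Choose a maximal set $J$ such that $B\cup I\subseteq J\subseteq B\cup I\cup S$ and $e\notin\cl(J)$. Let $H$ be a hyperplane of $M$ that contains $J$ and avoids $e$. Let $X$ be the set of elements of $S\setminus H$ with positive weight, and subtract 1 from the weight of each element of $X$.

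By Lemma~\ref{lem:arcs}(c), every arc contained in $I\cup S$ has at least two elements in $S\setminus H$, and hence at least $d$ elements in $X$. In particular $X\neq\emptyset$, by \eqref{eq:state}. So the process terminates, and (a) holds.

Let $A$ be an arc contained in $I\cup S$ for the final state. The set $I\cup S$ never grows, so it contains $A$ at every stage. Thus
$$u(A)=\sum_{i=1}^n|A\cap X_i|\geq\sum_{i=1}^n d_i.$$
Also $d_1=2$, since $u$ is positive. This proves (b).

For (c), consider a stage at which a triple $(H,X,1)$ is created, and let $x$ be the element of $S$ that has weight zero at the start of that stage. Then $x\notin X$. Since $x$ is stuck, Claim~1 shows that $x\notin H$ and that $W:=(I\cup S)-x$ is skew to $B$. Let $y\in X$. By the maximality of $J$ and the exchange property, $\cl(J+z)=\cl(J+e)$ for all $z\in S\setminus J$. Hence $W\subseteq\cl(J+y)$. Since $(J\setminus B)+y\subseteq W$, it follows from (P5) that
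$$A-x\subseteq W\subseteq\cl((J\setminus B)+y)\subseteq\cl((H\setminus B)+y),$$
as required.
\end{proof}

Fix an arc $A$. A hyperplane $G$ of $M|B$ is \emph{active} if $B\subseteq\cl(G\cup A)$. A pencil tree of $M|B$ is \emph{active} if at least two of its leaves have active labels. To \emph{extend} a family of hyperplanes of $M|B$ is to replace each member $G$ by one hyperplane of $M$ that meets $B$ in $G$. The next lemma shows that $d_i$ active trees suffice to double cover the layer $X_i$.

\begin{lemma}
\label{lem:extend}
Let $H$ be a hyperplane of $M$ that contains $B$ and avoids $e$, and let $D:=E\setminus H$.
\begin{itemize}
\item[\rm(a)] Let $X\subseteq D$ and $x\in D\setminus X$ satisfy $A-x\subseteq\cl((H\setminus B)+y)$ for all $y\in X$. Then the leaf family of any active tree extends to a family that double covers $X$ and, if $e\in X$, contains an $e$-tree.
\item[\rm(b)] The leaf families of any two active trees, taken together, extend to a family that double covers $D-e$ and contains an $e$-tree.
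\item[\rm(c)] The leaf family of any active tree extends to a family $\mathcal G$ such that either $\mathcal G$ double covers $D-e$, or $\mathcal G$ together with $H$ double covers $D-e$ and contains an $e$-tree.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arcs}(c), $M|H$ is the direct sum of $M|B$ and $M|(H\setminus B)$. For a flat $G$ of $M|B$ and an element $z\in D$, define
$$G^\circ:=G\cup(H\setminus B)\quad\text{and}\quad G^z:=\cl(G^\circ+z).$$
If $G$ has codimension $j$ in $M|B$, then $G^\circ$ and $G^z$ are flats of $M$ with codimensions $j+1$ and $j$ respectively. Since $G^\circ\subseteq G^z\cap H\subsetneq G^z$, we have $G^z\cap H=G^\circ$, and so $G^z\cap B=G$. For $z,z'\in D$, we have $z'\in G^z$ if and only if $G^{z'}=G^z$. If $z\neq e$, then $G^z$ is $e$-stable.

For a pencil tree $T$ of $M|B$, let $T^z$ be obtained by replacing each label $G$ by $G^z$. By the previous paragraph, $T^z$ is a pencil tree of $M$, and its leaf family extends that of $T$. If $z\neq e$, then its labels and axes are $e$-stable. Since $G^z\cap B=G$,
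\begin{equation}
\label{eq:active}
\text{if $G$ is active, then $A\not\subseteq G^z$ for all $z\in D$.}
\end{equation}
In particular, if $G$ is active, then the hyperplanes $G^z$ with $z\in D$ are not all equal, since otherwise they would contain $F$.

For (a), take the leaf family of $T^x$, where $T$ is the given tree. If $G^x$ contains some $y\in X$, then it contains $A$. So by \eqref{eq:active}, $G^x$ is disjoint from $X$ whenever $G$ is active. Thus $X$ is double covered. If $e\in X$, then $x\neq e$, and $T^x$ is an $e$-tree.

For (b) and (c), call an active tree $T$ \emph{flexible} if it has a leaf $v$ whose label $G$ satisfies $G^z\neq G^{z'}$ for some $z,z'\in D-e$. In this case, let $T^+$ be obtained from $T^z$ by attaching two new pendant edges at $v$, labelled $G^{z'}$ and $H$. The three labels at $v$ are distinct and contain the coline $G^\circ$. Both $H$ and $G^\circ$ avoid $e$, so $T^+$ is an $e$-tree. Its leaf family consists of $H$ and an extension of the leaf family of $T$. By Lemma~\ref{lem:leaves}, it double covers $D$.

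Now suppose that $T$ is not flexible, and let $G$ be an active leaf label. The hyperplanes $G^z$ with $z\in D-e$ are all equal, so they all differ from $G^e$. Hence $G^e$ is disjoint from $D-e$. Thus the leaf family of $T^e$ double covers $D-e$. This and the previous paragraph prove (c).

For (b), let $T_1$ and $T_2$ be the given trees. First suppose that both are flexible. Delete the leaf labelled $H$ from each of $T_1^+$ and $T_2^+$, and join the neighbours of these two leaves by an edge labelled $H$. The result is an $e$-tree whose leaf family extends those of $T_1$ and $T_2$. Since $H$ is still a label, this family double covers $D$ by Lemma~\ref{lem:leaves}.

Otherwise we may assume that $T_1$ is not flexible, so the leaf family of $T_1^e$ double covers $D-e$. Let $G$ be an active label of $T_2$, and choose $z\in D$ with $G^z\neq G^e$. Then $z\neq e$ and $e\notin G^z$, so $T_2^z$ is an $e$-tree. The leaf families of $T_1^e$ and $T_2^z$ together have the required properties.
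\end{proof}

We now prove a rooted form of Theorem~\ref{thm:main}. The parameter $\delta$ deals with a parity obstruction: one $e$-tree may be missing, provided that one hyperplane is saved.

\begin{lemma}
\label{lem:rooted}
Let $M$ be a connected matroid with ground set $E$, where $|E|\geq2$, and let $e\in E$. Let $g\geq0$ and $k\geq\max\{2,2g-1\}$ be integers. Put $u(e):=g$ and $u(y):=1$ for $y\in E-e$, and suppose that $u(C)\leq k$ for every circuit $C$. Then, for some $\delta\in\{0,1\}$, there is a family of at most $k-\delta$ hyperplanes that double covers $E-e$ and contains $g-\delta$ $e$-trees.
\end{lemma}

\begin{proof}
We use induction on $|E|$. For each value of $|E|$, the instances with $g\geq1$ are treated before those with $g=0$.

Suppose that $r(M)=1$. Take $\lfloor k/2\rfloor$ one-edge trees, each labelled by the hyperplane $\emptyset$. Their leaves form the required family, with $\delta:=k-2\lfloor k/2\rfloor$. From now on, assume that $r(M)\geq2$. Then $|E|\geq3$.

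Suppose that $g=0$. By (P2) and (P4), there is a connected minor $N$ on $E-e$ with $c(N)\leq k$. Add a new element $e'$ in parallel with some element of $N$. The resulting matroid is connected, has $|E|$ elements, and has circumference at most $k$. Apply the lemma to it, with root $e'$ of weight 1. Deleting $e'$ from the resulting hyperplanes gives at most $k$ hyperplanes of $N$ that double cover $E-e$. Their lifts form the required family. From now on, assume that $g\geq1$.

\medskip\noindent
\emph{Case 1: $k\geq4$, and every circuit $Y$ with $e\notin\cl(Y)$ has at most $k-2$ elements.}

\smallskip
Let $H$ be a hyperplane avoiding $e$, and let $D:=E\setminus H$. Then $H\neq\emptyset$ and $|D|\geq2$. By (P2), $M$ has a connected minor $N$ on $H+e$. In $N$, give $e$ weight $g-1$, and give all other elements weight 1.

Let $C'$ be a circuit of $N$. By (P4), $M$ has a circuit $C$ with $C'\subseteq C\subseteq C'\cup(D-e)$. The weight of $C'$ in $N$ is $u(C)-|C\cap D|$. If $C$ meets $D$, then this is at most $k-2$ by (P1). Otherwise $\cl(C)\subseteq H$, and it is at most $k-2$ by the assumption of this case.

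Apply induction to $N$ with parameters $g-1$ and $k-2$. Lift the resulting family to $M$, and add two copies of $H$. These two copies double cover $D$ and form the leaf family of one further $e$-tree, as required.

\medskip\noindent
\emph{Case 2: $k\leq3$, or some circuit $Y$ with $e\notin\cl(Y)$ has at least $k-1$ elements.}

\smallskip
Let $B$ be maximal among the connected flats that avoid $e$. If $k\geq4$, choose $B$ to contain the connected flat $\cl(Y)$. Apply Lemma~\ref{lem:layers} to the restriction of $u$ to $F:=E\setminus B$. We obtain an arc $A$ and triples $(H_i,X_i,d_i)$ for $1\leq i\leq n$. Put $m:=d_1+\dots+d_n$, so that $m\leq u(A)$.

Choose $t\in A$, and define
$$N:=(M/(A-t))|(B+t).$$
Since $A-t$ is skew to $B$, we have $N|B=M|B$. By Lemma~\ref{lem:arcs}(b), $t$ is not a loop of $N$, and $t\in\cl_N(B)$. So $N$ is connected. It has fewer elements than $M$, because $|A|\geq2$ by Lemma~\ref{lem:arcs}(c). In $N$, give $t$ weight $m$, and give all other elements weight 1.

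We check the hypotheses of the lemma for $N$, with root $t$ and parameters $m$ and $k$. A circuit of $N$ that avoids $t$ is a circuit of $M|B$, so it has at most $k$ elements. Now let $C'$ be a circuit of $N$ containing $t$. By (P4), $M$ has a circuit $C$ with $C'\subseteq C\subseteq C'\cup A$. Since $A$ is independent, $C$ meets $B$. Thus $C\cap A$ is not skew to $B$, and so $A\subseteq C$ by the minimality of $A$. Hence
\begin{equation}
\label{eq:budget}
|C'-t|+m\leq|C'-t|+u(A)=u(C)\leq k.
\end{equation}
Some such circuit $C'$ satisfies $|C'-t|\geq(k-1)/2$. If $k\leq3$, this holds because $t$ is not a loop. If $k\geq4$, it follows by applying Lemma~\ref{lem:lehman} to $Y$ in $N$. So \eqref{eq:budget} also gives $k\geq2m-1$.

By induction, for some $\delta'\in\{0,1\}$, there is a family $\mathcal G$ of at most $k-\delta'$ hyperplanes of $N$ that double covers $B$ and contains $m-\delta'$ $t$-trees. The map $G\mapsto G-t$ sends the $t$-stable flats of $N$ injectively to flats of $M|B$, preserving codimension. It therefore turns each of these $t$-trees into a pencil tree of $M|B$. If a label $G$ avoids $t$, then $G+t$ spans $N$, so $B\subseteq\cl(G\cup A)$. By Lemma~\ref{lem:leaves}, we thus have $m-\delta'$ active trees.

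Assign $2-\delta'$ of these trees to the index 1, and $d_i$ of them to each index $i\geq2$. Since $d_1=2$, each tree is used exactly once. For each $i$, extend the leaf families of the trees assigned to $i$ by applying Lemma~\ref{lem:extend} with $H=H_i$, as follows.
\begin{itemize}
\item If $d_i=1$, use part (a) with $X=X_i$ and $x=x_i$. This is permitted by Lemma~\ref{lem:layers}(c).
\item If two trees are assigned to $i$, use part (b).
\item If $i=1$ and $\delta'=1$, use part (c). If its first outcome does not occur, also add the hyperplane $H_1$.
\end{itemize}
Replace each member of $\mathcal G$ that is in none of these leaf families by its lift to $M$. Let $\mathcal H$ be the resulting family of hyperplanes of $M$.

Every member of $\mathcal G$ has been replaced by a hyperplane with the same intersection with $B$, so $\mathcal H$ double covers $B$. For each $i$, the hyperplanes produced for the index $i$ double cover $X_i-e$. The sets $X_i$ cover $F$, so $\mathcal H$ double covers $E-e$.

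It remains to count. Put $\delta:=1$ if $\delta'=1$ and $H_1$ was not added, and put $\delta:=0$ otherwise. Then $|\mathcal H|\leq k-\delta$. By Lemma~\ref{lem:layers}(a), exactly $g$ indices $i$ have $e\in X_i$. For each of them, the hyperplanes produced for $i$ contain an $e$-tree, except possibly when $i=1$ and $\delta=1$. Hence $\mathcal H$ contains $g-\delta$ $e$-trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be the given matroid, and note that $c\geq2$. Add a new element $e$ in parallel with some element of $M$. The resulting matroid is connected and has circumference $c$. By Lemma~\ref{lem:rooted} with $g=1$ and $k=c$, it has at most $c$ hyperplanes that double cover $E(M)$. Deleting $e$ from these gives hyperplanes of $M$, whose complements are the required cocircuits.
\end{proof}

\section{Proof of Theorem~\ref{thm:weighted}}
\label{sec:weighted}

If $w$ vanishes outside a single element $x$, then take $2w(x)$ copies of a cocircuit containing $x$. Otherwise, by (P2), $M$ has a connected minor on the elements of positive weight, and by (P3) it suffices to treat this minor. So assume that $w$ is positive.

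Replace each element $x$ by $k+1$ parallel copies. Then replace each copy by $w(x)$ elements in series, and call this set of elements a \emph{strand} of $x$. The resulting matroid $M^+$ is connected. Each circuit of $M^+$ is either the union of two strands of the same element, or is obtained from a circuit of $M$ by choosing one strand of each of its elements. Hence $c(M^+)\leq k$. Each cocircuit of $M^+$ is of one of two kinds:
\begin{itemize}
\item a pair of elements of one strand, or
\item a set obtained from a cocircuit $D$ of $M$ by choosing one element from every strand of every $x\in D$.
\end{itemize}

By Theorem~\ref{thm:main}, $M^+$ has a family $\mathcal D$ of at most $k$ cocircuits that covers every element at least twice. Let $x\in E(M)$. Since $x$ has $k+1$ strands, one of them is disjoint from all members of $\mathcal D$ of the first kind. A cocircuit of the second kind contains at most one element of this strand. So at least $2w(x)$ members of $\mathcal D$ are of the second kind and arise from cocircuits of $M$ containing $x$. Thus the cocircuits of $M$ corresponding to the members of the second kind form the required family. \qed

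\section{Relationship to Excluded Minors and Size Bounds}
\label{sec:minors}

In this section, all matroids and minors are connected and have at least two elements. Let $\dc(M)$ be the minimum size of a family of cocircuits that covers every element of $M$ at least twice. This parameter is not minor-monotone. For example, $U_{r,2r}$ has two disjoint hyperplanes, so $\dc(U_{r,2r})\leq4$, whereas $\dc(U_{r,r+1})=r+1$. A matroid has circumference at most $k$ exactly when it has no $U_{k,k+1}$-minor, so Theorem~\ref{thm:main} has the following equivalent form.

\begin{theorem}
Let $k\geq2$. Every minor $N$ of a matroid $M$ satisfies $\dc(N)\leq k$ if and only if $M$ has no $U_{k,k+1}$-minor.
\end{theorem}

Both size bounds of Lemos and Oxley~\cite{lo} follow from our results, and neither was used in the proofs. Counting incidences in Theorem~\ref{thm:main} gives
$$|E(M)|\leq\tfrac12\,c(M)\,c^*(M).$$
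For the second bound, let $c_e$ and $c_e^*$ be the sizes of a largest circuit and a largest cocircuit containing an element $e$. By Lemma~\ref{lem:lehman}, every circuit avoiding $e$ has at most $2(c_e-1)$ elements. Apply Theorem~\ref{thm:weighted} with $k=2(c_e-1)$, giving $e$ weight $c_e-1$ and all other elements weight 1. Every cocircuit in the resulting family contains $e$, and counting incidences gives
$$|E(M)|\leq(c_e-1)(c_e^*-1)+1.$$

Finally, consider covering every element at least $p$ times. If $p$ is even, then $\frac p2\,c(M)$ cocircuits suffice by Theorem~\ref{thm:main}, and circuits show that this is best possible. For $p=1$ the corresponding bound $\lceil c(M)/2\rceil$ is false, since a projective geometry of rank $r$ needs $r$ cocircuits. A positive answer to the following question, combined with Theorem~\ref{thm:main}, would give the optimal bound $\lceil p\,c(M)/2\rceil$ for every $p\geq2$.

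\begin{question}
Does every connected matroid with at least two elements and circumference $c$ have a family of $\lceil 3c/2\rceil$ cocircuits that covers every element at least three times?
\end{question}

\end{document}
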